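\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\spt}{spt}
\newcommand{\Defect}{\operatorname{\mathsf{Defect}}}
\newcommand{\res}{\mathbin{\vrule height 1.4ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1.1ex}}

\begin{document}

\title{Dominant cubes and Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75}
\keywords{Radon measure, Lipschitz graph, rectifiability, conical defect}

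\begin{abstract}
Badger and Naples proved that the part of a Radon measure on $\RR^n$ carried by $m$-dimensional Lipschitz graphs is its restriction to the set where some conical Dini function is finite. We give a short, self-contained proof. The original construction of the graphs, by localizing and pruning trees of dyadic cubes, is replaced by the observation that two cubes cannot each be heavier than the other. The argument also shows that the Dini condition can be relaxed: it is enough that the conical defect be less than $1$ at all small scales.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Given a family of sets in $\RR^n$, every Radon measure splits into a part that lives on countably many members of the family and a part that charges none of them. The identification problem \cite{ident} asks for a pointwise test that tells the two parts apart. The classical tests in geometric measure theory assume bounds on the densities of the measure; see \cite{Mattila}. For arbitrary Radon measures, the problem was solved for rectifiable curves by Badger and Schul \cite{BS3}, and for Lipschitz graphs of every dimension by Badger and Naples \cite{BN}.

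In this paper, we give a simpler proof of the Badger--Naples theorem, stated below as Theorem \ref{t:main}. The Lipschitz graphs are obtained by comparing the masses of two cubes. Apart from elementary measure theory, the only result that we quote is Kirszbraun's extension theorem.

\subsection*{Cones and Lipschitz Graph Rectifiability}
Fix integers $1\leq m\leq n-1$. For $V$ in the set $G(n,m)$ of $m$-dimensional subspaces of $\RR^n$, let $\pi_V$ and $\pi_V^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. A \emph{Lipschitz graph} over $V$ is a set $\{v+f(v):v\in V\}$, where $f:V\to V^\perp$ is Lipschitz. We call it an \emph{$\alpha$-Lipschitz graph} if $f$ has Lipschitz constant at most $\alpha$. The \emph{bad cones} are the sets
$$X=X(V,\alpha)=\{z\in\RR^n:|\pi_V^\perp z|>\alpha|\pi_V z|\},\qquad V\in G(n,m),\quad 0<\alpha<\infty.$$
Note that $X=-X$ and $0\notin X$. The following fact is classical; compare \cite[Lemma 15.13]{Mattila}.

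\begin{lemma}[Geometric Lemma]\label{l:geometric}
If $E\subseteq\RR^n$ and $y-x\notin X(V,\alpha)$ for all $x,y\in E$, then $E$ lies in an $\alpha$-Lipschitz graph over $V$.
\end{lemma}

\begin{proof}
The hypothesis says that $\pi_Vx\mapsto\pi_V^\perp x$ is a well-defined $\alpha$-Lipschitz map on $\pi_V(E)$. By Kirszbraun's theorem \cite[2.10.43]{Federer}, an $\alpha$-Lipschitz map from a subset of one Euclidean space into another has an $\alpha$-Lipschitz extension to the whole space.
\end{proof}

Radon measures are understood to be Borel regular outer measures that are finite on compact sets. We write $\mu\res E$ for the measure $A\mapsto\mu(A\cap E)$, which is Radon when $\mu$ is Radon and $E$ is Borel. A measure is \emph{carried by} Lipschitz graphs if it vanishes outside a countable union of them, and is \emph{singular to} Lipschitz graphs if it vanishes on each of them. Balls $B(x,r)$ are closed.

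Criteria for a measure to be carried by Lipschitz graphs usually require that bad cones contain little mass. Federer \cite{Fed47}, Mart\'in and Mattila \cite{MM}, and D\k{a}browski \cite{Dabrowski} compare that mass with a power of the radius, under hypotheses on densities. Naples \cite[Theorem D]{Naples} compares it with the mass of a ball. In Euclidean space, her result reads as follows.

\begin{theorem}[Naples]\label{t:naples}
Suppose that $\mu$ is Radon and $\limsup_{r\downarrow0}\mu(B(x,2r))/\mu(B(x,r))$ is finite $\mu$-a.e. In order that $\mu$ be carried by Lipschitz graphs, it is necessary and sufficient that $\mu$-a.e.~$x$ admit a bad cone $X$ with
\begin{equation}\label{e:naples}
\lim_{r\downarrow0}\frac{\mu((x+X)\cap B(x,r))}{\mu(B(x,r))}=0.
\end{equation}
\end{theorem}

Without doubling, \eqref{e:naples} is not sufficient, as shown by Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite[Example 5.5]{CKRS}. To treat all Radon measures, Badger and Naples introduced the quantities that we now recall.

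\subsection*{Conical Defect}
Dyadic cubes are half-open: they are the sets $2^{-k}(j+[0,1)^n)$ with $k\in\ZZ$ and $j\in\ZZ^n$. A cube $Q$ has center $x_Q$ and side length $\side Q$, and $Q_k(x)$ is the dyadic cube of side length $2^{-k}$ containing $x$. For each bad cone $X=X(V,\alpha)$, fix a number
\begin{equation}\label{e:rho}
\rho=\rho_X\geq 81\sqrt n\,\max(\alpha,1/\alpha).
\end{equation}
The choice made in \cite{BN} is equality. The \emph{conical annulus} of a dyadic cube $Q$ is
$$A_{Q,X}=\left\{y\in Q+X:\ \tfrac13\rho\side Q\leq|y-x_Q|\leq\rho\side Q\right\},$$
and $\Delta^*_{Q,X}$ is the family of dyadic cubes of side length $\side Q$ that meet $A_{Q,X}$. The \emph{conical defect} of a Radon measure $\mu$ is
$$\Defect(\mu,Q,X)=\sum_{R\in\Delta^*_{Q,X}}\frac{\mu(R)}{\mu(Q)}$$
if $\mu(Q)>0$, and is $0$ otherwise.

The map $y\mapsto 2^{-k}(j+y)$ sends the bounded set $A_{[0,1)^n,X}$ onto the conical annulus of $2^{-k}(j+[0,1)^n)$, and sends the unit grid onto the grid of side length $2^{-k}$. Hence there is a finite set $J_X\subseteq\ZZ^n$ such that
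\begin{equation}\label{e:pattern}
\Delta^*_{Q,X}=\{Q+(\side Q)\,j:j\in J_X\}\quad\text{for every dyadic cube }Q.
\end{equation}

\subsection*{Conical Dini Functions}
The \emph{conical Dini function} adds up the defects of the cubes of side length at most $1$ that contain a given point:
$$G_{\mu,X}(x)=\sum_{k=0}^\infty\Defect(\mu,Q_k(x),X)\in[0,\infty].$$
It is a Borel function, since each term is constant on the cubes of one generation.

\begin{theorem}[Main Theorem; Badger and Naples {\cite[Theorem 1.5]{BN}}]\label{t:main}
Let $1\leq m\leq n-1$ and let $\mu$ be a Radon measure on $\RR^n$. There is exactly one pair of Radon measures $\mu_G$ and $\mu_G^\perp$ such that $\mu=\mu_G+\mu_G^\perp$, $\mu_G$ is carried by $m$-dimensional Lipschitz graphs, and $\mu_G^\perp$ is singular to them. It is given by
\begin{align*}
\mu_G&=\mu\res\{x:G_{\mu,X}(x)<\infty\text{ for some bad cone }X\},\\
\mu_G^\perp&=\mu\res\{x:G_{\mu,X}(x)=\infty\text{ for every bad cone }X\}.
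\end{align*}
\end{theorem}

The only earlier proof known to us is the original one, whose main work is the construction of the graphs. That construction uses the localization lemma of \cite{BS3} to find trees of cubes on which weighted defects are summable. It then estimates the mass of the obstructing cubes, prunes them, and draws graphs through the leaves of the remaining subtrees, losing a fraction of the measure that is later sent to zero.

All of these steps can be omitted. Call a dyadic cube $Q$ \emph{dominant} (for $\mu$ and $X$) if
$$\mu(R)<\mu(Q)\quad\text{for every }R\in\Delta^*_{Q,X}.$$
At almost every point where $G_{\mu,X}$ is finite, all small cubes containing the point are dominant. But if $y-x\in X$, then at a suitable scale the cubes containing $x$ and $y$ each meet the conical annulus of the other, so they cannot both be dominant. The geometric lemma then supplies the graphs.

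This two-point comparison is modeled on the familiar proof that a real function has only countably many strict local maxima. The symmetry of the relation $R\in\Delta^*_{Q,X}$ is mentioned in \cite{BN}, where it is credited to a referee, but it is not used there. Our proof of the converse direction is a condensed form of the bounded overlap argument in \cite[\S3]{BN}, which builds on \cite{BS1,BS3}. The reduction to countably many cones is also from \cite[\S4]{BN}. We prove both in full. Existence of the decomposition needs no separate argument.

\subsection*{Consequences}
The construction of the graphs uses only that the terms of $G_{\mu,X}(x)$ are eventually less than $1$. This gives two further descriptions of $\mu_G$, neither of which involves summation over scales.

\begin{corollary}\label{c:dominant}
For every Radon measure $\mu$ on $\RR^n$, the following conditions are equivalent at $\mu$-a.e.~$x$:
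\begin{enumerate}
\item $G_{\mu,X}(x)<\infty$ for some bad cone $X$;
\item for some bad cone $X$, $\Defect(\mu,Q_k(x),X)<1$ for all large $k$;
\item for some bad cone $X$, the cube $Q_k(x)$ is dominant for all large $k$.
\end{enumerate}
\end{corollary}

Lebesgue measure shows that the strict inequality in the definition of a dominant cube cannot be weakened to $\mu(R)\leq\mu(Q)$.

\subsection*{Organization}
The graphs are constructed in \S\ref{sec:sufficient}, and \S\ref{sec:necessary} shows that Dini functions are finite almost everywhere on graphs. Theorem \ref{t:main} and Corollary \ref{c:dominant} follow in \S\ref{sec:main}. In \S\ref{sec:variation}, which is not needed for the main theorem, we obtain a version with balls in place of cubes.

\section{Sufficient Conditions}\label{sec:sufficient}

In this section and the next, $\mu$ is a Radon measure on $\RR^n$ and $X=X(V,\alpha)$ is a bad cone.

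\begin{lemma}\label{l:mutual}
Suppose that $y-x\in X$, and let $k$ be the integer with
\begin{equation}\label{e:scale}
\tfrac25\rho\,2^{-k}<|x-y|\leq\tfrac45\rho\,2^{-k}.
\end{equation}
Then $Q_k(y)\in\Delta^*_{Q_k(x),X}$ and $Q_k(x)\in\Delta^*_{Q_k(y),X}$.
\end{lemma}

\begin{proof}
Let $Q=Q_k(x)$. Since $|x-x_Q|\leq\sqrt n\,2^{-k}\leq\frac1{15}\rho\,2^{-k}$, we have $\frac13\rho\,2^{-k}\leq|y-x_Q|\leq\rho\,2^{-k}$. Also $y\in Q+X$. Thus $y\in A_{Q,X}$, which gives the first assertion. Because $X=-X$, we may interchange $x$ and $y$.
\end{proof}

Let $D_X$ be the set of points $x$ such that $Q_k(x)$ is dominant for all sufficiently large $k$.

\begin{proposition}[Dominant Cubes]\label{p:dominant}
The set $D_X$ is covered by countably many $\alpha$-Lipschitz graphs over $V$.
\end{proposition}

\begin{proof}
For a dyadic cube $P$, let $E_P$ be the set of $x\in P$ such that every dyadic cube $Q$ with $x\in Q\subseteq P$ is dominant. The countably many sets $E_P$ cover $D_X$. Suppose that $x,y\in E_P$ and $y-x\in X$, and take $k$ as in \eqref{e:scale}. Since $\frac25\rho\,2^{-k}<|x-y|\leq\sqrt n\side P$, we have $2^{-k}<\side P$. So $Q_k(x)$ and $Q_k(y)$ are both dominant, and Lemma \ref{l:mutual} yields
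$$\mu(Q_k(y))<\mu(Q_k(x))<\mu(Q_k(y)).$$
Hence no such pair exists, and Lemma \ref{l:geometric} applies to $E_P$.
\end{proof}

Let $N$ be the union of all dyadic cubes of $\mu$ measure zero. Then $\mu(N)=0$.

\begin{theorem}\label{t:sufficient}
The measure $\mu\res\{G_{\mu,X}<\infty\}$ is carried by $\alpha$-Lipschitz graphs over $V$.
\end{theorem}

\begin{proof}
If $x\notin N$ and $G_{\mu,X}(x)<\infty$, then for all large $k$ the cube $Q_k(x)$ has positive measure and defect less than $1$, so it is dominant. Thus $x\in D_X$. Apply Proposition \ref{p:dominant}.
\end{proof}

\section{Necessary Conditions}\label{sec:necessary}

Let $\Gamma$ be an $(\alpha/2)$-Lipschitz graph over $V$. If a cube $Q$ meets $\Gamma$, then the cubes in $\Delta^*_{Q,X}$ lie at a distance from $\Gamma$ comparable to their size.

\begin{lemma}\label{l:whitney}
If $Q$ is a dyadic cube, $a\in Q\cap\Gamma$, and $y\in R\in\Delta^*_{Q,X}$, then
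$$\side Q\leq\dist(y,\Gamma)\leq|y-a|\leq2\rho\side Q.$$
\end{lemma}

\begin{proof}
Put $d=\diam Q=\sqrt n\side Q$ and $M=\max(1,\alpha)$. Choose $z\in R\cap A_{Q,X}$ and write $z=b+w$ with $b\in Q$ and $w\in X$. By \eqref{e:rho},
$$|y-a|\leq\rho\side Q+2d\leq2\rho\side Q,\qquad |w|\geq\tfrac13\rho\side Q-d\geq26\max(\alpha,1/\alpha)\,d.$$
It remains to bound $\dist(y,\Gamma)$ from below. The function $\phi(u)=|\pi_V^\perp u|-\frac\alpha2|\pi_Vu|$ is $2M$-Lipschitz. Since $w\in X$, we have $|w|\leq(1+1/\alpha)|\pi_V^\perp w|$ and
$$\phi(w)\geq\tfrac12|\pi_V^\perp w|\geq\tfrac14\min(1,\alpha)|w|\geq6Md.$$
For every $p\in\Gamma$ we have $\phi(p-a)\leq0$, and $w-(p-a)=(z-y)+(y-p)+(a-b)$. Therefore
$$6Md\leq\phi(w)-\phi(p-a)\leq2M(|y-p|+2d),$$
so $|y-p|\geq d\geq\side Q$.
\end{proof}

\begin{proposition}\label{p:necessary}
We have $G_{\mu,X}(x)<\infty$ at $\mu$-a.e.~$x\in\Gamma$.
\end{proposition}

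\begin{proof}
Let $P$ be a dyadic cube of side length $1$. Consider the pairs $(Q,R)$ in which $Q\subseteq P$ is a dyadic cube meeting $\Gamma$ and $R\in\Delta^*_{Q,X}$. By Lemma \ref{l:whitney}, each such $R$ lies in $B(x_P,3\rho)\setminus\Gamma$. Moreover, a point $y$ belongs to $R$ for at most $C=\#J_X\cdot\log_2(4\rho)$ pairs. Indeed, the lemma leaves at most $\log_2(4\rho)$ possible side lengths, the side length and $y$ determine $R$, and \eqref{e:pattern} leaves at most $\#J_X$ choices for $Q$. Integrating term by term,
$$\int_{\Gamma\cap P}G_{\mu,X}\,d\mu=\sum_{Q\subseteq P}\Defect(\mu,Q,X)\,\mu(\Gamma\cap Q)\leq\sum_{(Q,R)}\mu(R)\leq C\mu(B(x_P,3\rho)\setminus\Gamma)<\infty.$$
Countably many cubes $P$ cover $\RR^n$, so the claim follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $S=\bigcup_X\{G_{\mu,X}<\infty\}$, where $X$ ranges over all bad cones. By \eqref{e:pattern}, the function $G_{\mu,X}$ depends on $X$ only through $J_X$, and $\ZZ^n$ has only countably many finite subsets. So countably many cones suffice in the union. It follows that $S$ is Borel and, by Theorem \ref{t:sufficient}, that $\mu_G=\mu\res S$ is carried by Lipschitz graphs. Every Lipschitz graph $\Gamma$ is an $(\alpha/2)$-Lipschitz graph over $V$ for some $V$ and some $\alpha>0$, so $\mu(\Gamma\setminus S)=0$ by Proposition \ref{p:necessary}. Thus $\mu_G^\perp=\mu\res(\RR^n\setminus S)$ is singular to Lipschitz graphs. These two measures are Radon and their sum is $\mu$.

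For uniqueness, let $\mu=\nu+\sigma$ be another such decomposition. Choose a countable union $F$ of Lipschitz graphs outside of which both $\nu$ and $\mu_G$ vanish. Since $\sigma(F)=\mu_G^\perp(F)=0$, we get $\nu=\mu\res F=\mu_G$ and $\sigma=\mu\res(\RR^n\setminus F)=\mu_G^\perp$. This proves Theorem \ref{t:main}. \qed

\begin{proof}[Proof of Corollary \ref{c:dominant}]
Outside the null set $N$, (1) implies (2) and (2) implies (3). The set where (3) holds is $D=\bigcup_XD_X$, and $D_X$ also depends only on $J_X$. By Proposition \ref{p:dominant}, countably many Lipschitz graphs cover $D$. Hence $\mu(D\setminus S)=\mu_G^\perp(D)=0$.
\end{proof}

\section{Variations}\label{sec:variation}

Badger and Naples suggest in \cite[\S5]{BN} that a version of their theorem with balls might be obtained from the Besicovitch covering theorem. The two-point comparison gives one without any covering theorem. It shows that \eqref{e:naples} becomes a valid test for all Radon measures once the ball in the denominator is shrunk.

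\begin{theorem}\label{t:balls}
A Radon measure $\mu$ on $\RR^n$ is carried by $m$-dimensional Lipschitz graphs if and only if $\mu$-a.e.~$x\in\spt\mu$ admits a bad cone $X$ such that
\begin{equation}\label{e:balls}
\lim_{r\downarrow0}\frac{\mu((x+X)\cap B(x,r))}{\mu(B(x,\varepsilon r))}=0\quad\text{for every }\varepsilon>0.
\end{equation}
\end{theorem}

Under the doubling hypothesis, \eqref{e:balls} is equivalent to \eqref{e:naples} almost everywhere, so this contains Theorem \ref{t:naples}. The proof of sufficiency uses the classical device of fitting a ball inside a wider cone, as in \cite[Chapter 15]{Mattila}. Here the mass of that ball is compared with the mass of an equal ball at the vertex.

\begin{proof}
Let $\Gamma$ be an $(\alpha/2)$-Lipschitz graph over $V$ and let $X=X(V,\alpha)$. By Proposition \ref{p:necessary}, $\mu$-a.e.~$x\in\Gamma$ lies outside $N$ and has $G_{\mu,X}(x)<\infty$ for every integer $\rho$ satisfying \eqref{e:rho}. Fix such an $x$ and $\varepsilon>0$, and take such a $\rho$ with $\rho\geq5\sqrt n/(2\varepsilon)$. Given $r>0$, define $k$ by $\frac25\rho\,2^{-k}<r\leq\frac45\rho\,2^{-k}$. Then $Q_l(x)\subseteq B(x,\varepsilon r)$ for all $l\geq k$. By Lemma \ref{l:mutual}, the cubes in the families $\Delta^*_{Q_l(x),X}$ with $l\geq k$ cover $(x+X)\cap B(x,r)$. Hence
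$$\mu((x+X)\cap B(x,r))\leq\mu(B(x,\varepsilon r))\sum_{l\geq k}\Defect(\mu,Q_l(x),X).$$
The sum tends to $0$ as $r\downarrow0$. Thus \eqref{e:balls} holds $\mu$-a.e.~on every Lipschitz graph, which proves necessity.

Conversely, let $\mathcal W$ be a countable dense subset of $G(n,m)$. For $W\in\mathcal W$ and integers $i,j\geq1$, let $E_{W,i,j}$ be the set of $x$ such that
$$\mu(B(x+z,|z|/i))<\mu(B(x,|z|/i))\quad\text{whenever }z\in X(W,i)\text{ and }|z|\leq1/j.$$
If $x,y\in E_{W,i,j}$ and $|x-y|\leq1/j$, then $y-x\notin X(W,i)$, since otherwise each of the balls of radius $|x-y|/i$ about $x$ and $y$ would be heavier than the other. By Lemma \ref{l:geometric}, applied to pieces of diameter at most $1/j$, countably many Lipschitz graphs cover $E_{W,i,j}$.

It remains to show that these sets contain every $x\in\spt\mu$ that satisfies \eqref{e:balls} for some $X=X(V,\alpha)$. Choose $i>3\alpha+4$ and $W\in\mathcal W$ with $\|\pi_W-\pi_V\|\leq1/i$. If $z\in X(W,i)$ and $|u|\leq|z|/i$, then
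$$|\pi_V(z+u)|\leq3|z|/i\quad\text{and}\quad|\pi_V^\perp(z+u)|\geq(1-4/i)|z|>3\alpha|z|/i.$$
So $B(x+z,|z|/i)\subseteq(x+X)\cap B(x,2|z|)$. Now \eqref{e:balls}, with $r=2|z|$ and $\varepsilon=1/(2i)$, shows that $x\in E_{W,i,j}$ for all large $j$.
\end{proof}

\end{document}
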